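\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\gen}{\operatorname{gen}}

\begin{document}
\title[Luecking's Carleson measure problem]{Solution of Luecking's Carleson measure problem for mixed norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<p,q<\infty$ and a radial doubling weight $\omega$, let $A^{p,q}_\omega$ be the analytic mixed norm space of the unit disc. In 1993 Luecking asked, for $\omega\equiv1$, which measures $\{\mu_r\}$ and $\nu$ satisfy
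$$
\Big(\int_0^1\Big(\int_0^{2\pi}|f^{(n)}(re^{i\theta})|^s\,d\mu_r(\theta)\Big)^{t/s}d\nu(r)\Big)^{1/t}\le C\|f\|_{A^{p,q}_\omega}.
$$
We give a necessary and sufficient condition for all $0<p,q,s,t<\infty$, with no regularity imposed on the measures. According to the position of $p$ relative to $s$ and $t$, it is a one-box condition, a condition on an iterated nonlinear potential, a condition along curves, or a testing condition on finite lists of arcs. We also prove that a condition of the classical kind, written with finitely many sums, integrals, suprema and powers over dyadic arcs and radii, exists if and only if $p\le\min\{s,t\}$ or $s=t$.
\end{abstract}
\maketitle

\section{Introduction}

We write $\mathcal H(\D)$ for the analytic functions on the unit disc $\D$, and $M_p(r,f)$ for the $L^p$ mean of $f$ on the circle $|z|=r$. The unit circle $\T$ is identified with $[0,2\pi)$. A radial weight is a non-negative $\omega\in L^1([0,1))$ whose tails $\omg(r)=\int_r^1\omega$ are positive. It is doubling, $\omega\in\mathcal D$, if there are $C_1,C_2,K>1$ with
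\begin{equation}\label{doubling}
C_1\,\omg\Big(1-\frac{1-r}{K}\Big)\le\omg(r)\le C_2\,\omg\Big(\frac{1+r}2\Big),\qquad 0\le r<1.
\end{equation}
For $0<p,q<\infty$, the mixed norm space $A^{p,q}_\omega$ is formed by the $f\in\mathcal H(\D)$ with
$$
\|f\|_{A^{p,q}_\omega}^q=\int_0^1M_p^q(r,f)\,\omega(r)\,dr<\infty .
$$

By a \emph{pair} $(\mu,\nu)$ we mean a Borel family $\mu=\{\mu_r\}_{0\le r<1}$ of finite positive measures on $\T$ together with a $\sigma$-finite positive Borel measure $\nu$ on $[0,1)$. Fix $0<s,t<\infty$ and $n\in\N\cup\{0\}$. Let $\mathcal C(\mu,\nu)\in[0,\infty]$ be the best constant in
\begin{equation}\tag{C}\label{C}
\Big(\int_0^1\Big(\int_\T|f^{(n)}(re^{i\theta})|^s\,d\mu_r(\theta)\Big)^{t/s}d\nu(r)\Big)^{1/t}\le C\|f\|_{A^{p,q}_\omega},\qquad f\in A^{p,q}_\omega .
\end{equation}
We call $(\mu,\nu)$ a \emph{Carleson pair} if this constant is finite.

When $s=t$, the left side of \eqref{C} is an ordinary $L^s$ norm. This is the setting of the embedding theorems of Carleson \cite{Ca}, Hastings \cite{Ha} and Luecking \cite{Lu}, and for $A^{p,q}_\omega$ it was settled by Pel\'aez, R\"atty\"a and Sierra \cite{PRS}. The problem of describing the Carleson pairs in general goes back to \cite[p.~347]{Lu}. Moreno and Pel\'aez \cite{MP} recently met it in their work on analytic paraproducts and recorded it as open, even for $\omega\equiv1$. They proved Luecking's discrete reformulation of \eqref{C}, and they solved the case in which $\nu$ is a doubling weight and $d\mu_r=|G(re^{i\theta})|^sd\theta$ with $G$ analytic. In this paper we treat arbitrary pairs.

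To state the results, let $\I_j$ be the family of the $2^j$ half-open dyadic arcs of generation $j\ge0$. For $j\in\N$ put
$$
R_j=[1-2^{1-j},1-2^{-j}),\qquad w_j=2^{j(n+\frac1p)}\,\omg(1-2^{-j})^{-\frac1q}.
$$
Throughout, a prime on an exponent denotes its conjugate, and
$$
P=\frac ps,\qquad T=\frac ts,\qquad \frac1{\tilde p}=\Big(\frac1t-\frac1p\Big)_+,\qquad \frac1{\tilde q}=\Big(\frac1t-\frac1q\Big)_+ .
$$
The size of the box $R_j\times I$ is measured by
$$
b(I)=\Big(\int_{R_j}\mu_r(I)^T\,d\nu(r)\Big)^{1/t},\quad I\in\I_j,\qquad\qquad b_j=\max_{I\in\I_j}b(I).
$$
The known results suggest the condition
\begin{equation}\label{box}
\Big\|\Big\{w_j\,\big\|\{b(I)\}_{I\in\I_j}\big\|_{\ell^{\tilde p}}\Big\}_{j\in\N}\Big\|_{\ell^{\tilde q}}<\infty .
\end{equation}
In general the inner norm must be replaced by a finer quantity $\Lambda_j$. If $b_j$ is $0$ or $\infty$, we put $\Lambda_j=b_j$. Otherwise there are four cases.

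\smallskip
\noindent\textbf{(a)} If $p\le\min\{s,t\}$, then $\Lambda_j=b_j$.

\smallskip
\noindent\textbf{(b)} If $p\ge\max\{s,t\}$, associate with a probability vector $y=\{y_I\}_{I\in\I_j}$ a potential $h_y$ and a new probability vector $Wy$:
$$
h_y(r)=\sum_{I\in\I_j}y_I^{1/P}\mu_r(I),\qquad
(Wy)_I=\frac{y_I^{1/P}\int_{R_j}h_y(r)^{T-1}\mu_r(I)\,d\nu(r)}{\int_{R_j}h_y^T\,d\nu}.
$$
Radii with $h_y(r)=0$ are omitted from the integrals. Let $y$ be the result of applying $W$ to the uniform vector $m_j$ times, where
$$
m_j=\Big\lceil\frac{\log j}{\log(p/\max\{s,t\})}\Big\rceil\ \text{ if }p>\max\{s,t\},\qquad m_j=j\ \text{ if }p=\max\{s,t\}.
$$
Then $\Lambda_j=\big(\int_{R_j}h_y^T\,d\nu\big)^{1/t}$.

\smallskip
\noindent\textbf{(c)} If $t<p<s$, we test along the curves $r\mapsto re^{i\gamma(r)}$, with $\gamma:R_j\to\T$ Borel:
$$
\Lambda_j=\sup_\gamma\Big(\sum_{I\in\I_j}\Big(\int_{\gamma^{-1}(I)}\mu_r(I)^T\,d\nu(r)\Big)^{\tilde p/t}\Big)^{1/\tilde p}.
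$$

\smallskip
\noindent\textbf{(d)} If $s<p<t$, then $T'/P'<1$. Let $M_j=\lceil2^{jT'/P'}\rceil$ and
$$
\Lambda_j^s=\max_h\frac{\Big(\sum_{I\in\I_j}\big(\int_{R_j}h(r)^{T-1}\mu_r(I)\,d\nu(r)\big)^{P'}\Big)^{1/P'}}{\big(\int_{R_j}h^T\,d\nu\big)^{1/T'}} .
$$
Here $h(r)=\mu_r(I_1)+\dots+\mu_r(I_{M_j})$, the arcs $I_i\in\I_j$ may be repeated, and $0/0=0$.

\smallskip
These cases cover all exponents. They overlap only when $p=s=t$, where either (a) or (b) may be used.

\begin{theorem}\label{main1}
Let $0<p,q,s,t<\infty$, $n\in\N\cup\{0\}$ and $\omega\in\mathcal D$. For every pair $(\mu,\nu)$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $(\mu,\nu)$ is a Carleson pair;
\item[(ii)] $\{w_j\Lambda_j\}_{j\in\N}\in\ell^{\tilde q}$.
\end{itemize}
Moreover, $\mathcal C(\mu,\nu)\asymp\|\{w_j\Lambda_j\}\|_{\ell^{\tilde q}}$, with constants independent of the pair.
\end{theorem}

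In case (b) nothing has to be optimized. For $p>\max\{s,t\}$ one evaluates a single potential, iterated about $\log\log\frac1{1-r}$ times near the radius $r$. The supremum in (c) can also be evaluated by a finite recursion, see Remark~\ref{greedy}. Cases (a) and (c) show that for $s>p$ the exponent $s$ enters only through the numbers $\mu_r(I)^{1/s}$. The choice $n=0$, $d\mu_r=|g(re^{i\theta})|^sv(re^{i\theta})\,d\theta$ describes the multipliers $g$ from $A^{p,q}_\omega$ into a mixed norm space with an arbitrary non-radial weight $v$.

In (b), (c) and (d) the description of $\Lambda_j$ becomes longer as $j$ grows, and one would prefer a fixed expression such as \eqref{box}. Our second theorem determines exactly when there is one.

Write $\gen I=j$ if $I\in\I_j$, and $\gen r=j$ if $r\in R_j$. Let $I\wedge J$ be the smallest dyadic arc containing $I$ and $J$. The \emph{shape} of a finite list of radii $r_a$ and dyadic arcs $I_b$ is the collection of the integers $\gen r_a$, $\gen I_b$ and $\gen(I_b\wedge I_{b'})$. An \emph{expression} is a $[0,\infty]$-valued function of the pair and of such a list, obtained by finitely many applications of the following rules.
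\begin{itemize}
\item[(F1)] $\mu_r(I)$ is an expression, and so is any function of the shape.
\item[(F2)] If $X$ and $Y$ are expressions, so are $X+Y$, $XY$, $\max\{X,Y\}$, $\min\{X,Y\}$, $\log(e+X)$, and $X^\alpha$ for real $\alpha\ne0$. Here $0\cdot\infty=0$ and $1/0=\infty$.
\item[(F3)] If $X$ is an expression, so are $\sum_IX$ and $\sup_IX$, taken over all dyadic arcs, as well as $\int X\,d\nu(r)$ and the $\nu$-essential supremum of $X$ in $r$.
\end{itemize}
A \emph{closed formula} $\Phi(\mu,\nu)$ is an expression with no free radius or arc left. The functions of the shape may depend on $\omega$, $n$ and the exponents. They include the indicators of the relations $I\subset J$ and $\gen r\ge\gen I$, and the dyadic model $|I\wedge J|$ of the kernel $|1-\bar zw|$. Thus \eqref{box} is given by a closed formula. So are the dyadic forms of Carleson's condition, of tent space and Wolff potential conditions, and of the tree condition in \cite{ARS}.

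\begin{theorem}\label{main2}
Let $0<p,q,s,t<\infty$, $n\in\N\cup\{0\}$ and $\omega\in\mathcal D$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] there is a closed formula $\Phi$ such that the Carleson pairs are exactly those with $\Phi(\mu,\nu)<\infty$;
\item[(ii)] the Carleson pairs are exactly those satisfying \eqref{box};
\item[(iii)] $p\le\min\{s,t\}$ or $s=t$.
\end{itemize}
If {\rm(iii)} fails, then {\rm(i)} fails even when $\nu$ is Lebesgue measure and all the $\mu_r$ are absolutely continuous.
\end{theorem}

So, outside the range (iii), Luecking's problem has no answer of the classical form. Conditions that quantify over arbitrary sets or functions, as capacities do, are not closed formulas, and Theorem~\ref{main2} says nothing about them.

The proof of Theorem~\ref{main1} starts from the discretization in \cite{Lu,MP}. This leaves one positive operator from $\ell^P$ to $L^T(\nu)$ in each annulus, with an arbitrary kernel, whose norm must be estimated with constants independent of the dimension. For this we adapt several known ideas. The map $W$ is a relative of Boyd's power method \cite{Bo}; see \cite{BV,PS} for the computation of norms of non-negative matrices when $P\ge T\ge1$. We analyse it by an entropy argument modelled on that of Arimoto \cite{Ar}. Case (c) uses random selection in the manner of Nikishin's factorization theory, see \cite{Pi2}. Case (d) combines a testing condition of Sawyer's type \cite{Sa} with Maurey's empirical method \cite{Pi1}. Related uses of sampling, and of rows as test vectors, appear in \cite{BH,GMU}.

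For Theorem~\ref{main2} we take two matrices that look the same locally but have slightly different norms. Tensor powers turn this difference into a power of $1-r$, while a given formula changes only by a bounded factor. The matching argument behind the last claim is borrowed from the locality theorems and bijective games of finite model theory \cite{Li}, and we prove the version we need.

Section~\ref{sec:red} reduces \eqref{C} to a single annulus. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~\ref{sec:1} and~\ref{sec:2}. As usual, $X\lesssim Y$ means $X\le CY$ with an inessential constant $C$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

\section{Reduction of the inequality \eqref{C} to one annulus}\label{sec:red}

We use the following discretization, which for $\omega\equiv1$ was stated by Luecking.

\begin{lettertheorem}[{\cite[Proposition 3.2]{MP}}]\label{A}
Let $0<p,q,s,t<\infty$, $n\in\N\cup\{0\}$ and $\omega\in\mathcal D$, and let $K\ge2$ be an integer for which \eqref{doubling} holds. Put $S_i=[1-K^{1-i},1-K^{-i})$ and $I_{i,l}=2\pi K^{-i-2}[l,l+1]$ for $0\le l<K^{i+2}$. Then $\mathcal C(\mu,\nu)$ is comparable to the best constant $C$ in
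\begin{multline*}
\Big(\sum_{i\ge1}\frac{K^{it(n+\frac1p)}}{\omg(1-K^{-i})^{t/q}}\int_{S_i}\Big(\sum_l|a_{i,l}|^s\mu_r(I_{i,l})\Big)^{t/s}d\nu(r)\Big)^{1/t}\\
\le C\Big(\sum_{i\ge1}\Big(\sum_l|a_{i,l}|^p\Big)^{q/p}\Big)^{1/q}.
\end{multline*}
\end{lettertheorem}

For a Borel set $R\subset[0,1)$ and an integer $g\ge0$, let
$$
N(R,g)=\sup\Big\{\Big(\int_R\Big(\sum_{I\in\I_g}a_I^s\mu_r(I)\Big)^Td\nu(r)\Big)^{1/t}:\ a_I\ge0,\ \sum_{I\in\I_g}a_I^p\le1\Big\},
$$
and put $N_j=N(R_j,j)$.

\begin{proposition}\label{reduction}
$\mathcal C(\mu,\nu)\asymp\|\{w_jN_j\}\|_{\ell^{\tilde q}}$.
\end{proposition}

\begin{proof}
Condition \eqref{doubling} persists when $K$ increases, so we may take $K=2^\kappa$ with $\kappa\in\N$. Each closed arc $I_{i,l}$ contains one arc of $\I_{\kappa(i+2)}$ and is covered by that arc and the next. Hence we may use half-open arcs in Theorem~\ref{A}. Optimize first within each annulus and then, by H\"older's inequality and its converse, over the $\ell^p$ norms of the rows $\{a_{i,l}\}_l$. This gives
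$$
\mathcal C(\mu,\nu)\asymp\big\|\{w_{\kappa i}\,N(S_i,\kappa(i+2))\}_i\big\|_{\ell^{\tilde q}}.
$$
By giving a parent the larger coefficient of its two children, or giving both children the coefficient of their parent, we get
$$
N(R,g+1)\le N(R,g)\le2^{1/p}N(R,g+1).
$$
The set $S_i$ is the union of the $R_j$ with $\kappa(i-1)<j\le\kappa i$. Therefore $N(S_i,\kappa(i+2))$ is comparable to the largest of the corresponding $N_j$. For these $j$ we have $w_j\asymp w_{\kappa i}$ by \eqref{doubling}, and the assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec:1}

By Proposition~\ref{reduction}, it is enough to prove that $N_j\asymp\Lambda_j$ with constants depending only on $p,s,t$. Fix $j$ and write $k_I(r)=\mu_r(I)$. In this section, integrals and norms in $r$ refer to $\nu$ on $R_j$, and $I$ runs over $\I_j$. The substitution $x_I=a_I^s$ gives
\begin{equation}\label{opnorm}
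N_j^s=\sup\Big\{\Big\|\sum_Ix_Ik_I\Big\|_{L^T}:\ x_I\ge0,\ \|x\|_{\ell^P}=1\Big\}.
\end{equation}
Clearly $b_j\le N_j$, and $N_j=0$ if $b_j=0$. So we assume $0<b_j<\infty$, in which case every $k_I$ belongs to $L^T$.

\begin{lemma}\label{lemb}
If $p\ge\max\{s,t\}$, then $\Lambda_j^t\le N_j^t\le2\Lambda_j^t$.
\end{lemma}

\begin{proof}
Put $\Psi(y)=\int h_y^T\,d\nu$, so that $N_j^t$ is the maximum of $\Psi$ over the probability vectors. This gives the first inequality. When $\Psi(y)>0$, consider the probability measure
$$
d\Pi_y(r,I)=\Psi(y)^{-1}\,y_I^{1/P}k_I(r)\,h_y(r)^{T-1}\,d\nu(r)
$$
on $\{h_y>0\}\times\I_j$. Its marginals are $h_y^T\,d\nu/\Psi(y)$ and $Wy$.

Call $I$ active if $k_I$ is not zero almost everywhere. Let $y$ be positive on the active arcs. Then so is $y^+=Wy$. Two applications of Jensen's inequality, first in $r$ and then in $I$, give
\begin{equation}\label{monotone}
\log\frac{\Psi(y^+)}{\Psi(y)}\ge T\int\log\frac{h_{y^+}}{h_y}\,d\Pi_y\ge\frac TP\sum_Iy_I^+\log\frac{y^+_I}{y_I}\ge0 .
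\end{equation}

Let $z$ be a maximizer of $\Psi$. It is supported on the active arcs. Since $\Psi$ is homogeneous of degree $T/P$, the smooth function
$$
\{u_I\}\mapsto\log\Psi(\{z_Ie^{u_I}\})-\frac TP\log\sum_Iz_Ie^{u_I}
$$
has a maximum at the origin. Its gradient there is $\frac TP(Wz-z)$, so $Wz=z$.

Write $D(\alpha\|\beta)=\int\log\frac{d\alpha}{d\beta}\,d\alpha$ for the relative entropy. It is non-negative and does not increase on passing to marginals. Put
$$
\Delta(y)=\log\frac{\Psi(z)}{\Psi(y)}\ge0,\qquad Q=\int\log\frac{h_z}{h_y}\,d\Pi_z .
$$
The number $Q$ is finite, because $h_z/h_y$ is bounded and $u^T\log u$ is bounded near $0$. Let $D_1=D(\Pi_z\|\Pi_y)$, and let $D_2$ be the relative entropy of the marginals in $r$. Using $Wz=z$, we find
$$
D_1=\tfrac1PD(z\|y)+(T-1)Q-\Delta(y),\qquad D_2=TQ-\Delta(y).
$$
Eliminating $Q$,
$$
D_1=\tfrac1PD(z\|y)+\big(1-\tfrac1T\big)D_2-\tfrac1T\Delta(y).
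$$
Use $D_2\le D_1$ if $T\ge1$, and $D_2\ge0$ if $T<1$. Since $D(z\|Wy)\le D_1$, in both cases
\begin{equation}\label{contraction}
D(z\|Wy)+\Delta(y)\le\vartheta\,D(z\|y),\qquad\vartheta=\frac{\max\{s,t\}}p\le1 .
\end{equation}

Let $y^0$ be the uniform vector and $y^m=W^my^0$. Then $D(z\|y^0)\le j\log2$. Iterating \eqref{contraction} gives $\Delta(y^m)\le\vartheta^mj\log2$. Summing \eqref{contraction} and using \eqref{monotone} gives $(m+1)\Delta(y^m)\le j\log2$. The first bound for $\vartheta<1$, and the second for $\vartheta=1$, show that $\Delta(y^{m_j})\le\log2$.
\end{proof}

\begin{lemma}\label{lemc}
If $t<p<s$, then $\Lambda_j\le N_j\le C(p,s,t)\Lambda_j$.
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{maxform}
\Lambda_j^t=\sup\Big\{\int\max_Ia_I^tk_I^T\,d\nu:\ a_I\ge0,\ \|a\|_{\ell^p}\le1\Big\}.
\end{equation}
Indeed, the integral equals $\sup_\gamma\sum_Ia_I^t\int_{\gamma^{-1}(I)}k_I^T\,d\nu$, as one sees by placing $\gamma(r)$ in an arc where the maximum is attained. Now \eqref{maxform} follows from the duality between $\ell^{p/t}$ and $\ell^{\tilde p/t}$. In particular, $\Lambda_j\le N_j$.

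Fix $a\ge0$ with $\|a\|_{\ell^p}\le1$, and let $c_1(r)\ge c_2(r)\ge\dots$ be the numbers $a_Ik_I(r)^{1/s}$ in decreasing order. Given $1\le i\le2^j$, let $\xi_I$ be independent random variables equal to $1$ with probability $1/i$ and to $0$ otherwise. For each $r$, at least one of the $i$ largest numbers has $\xi_I=1$ with probability $1-(1-1/i)^i\ge\frac12$. By \eqref{maxform} and the concavity of $u^{t/p}$,
$$
\frac12\int c_i^t\,d\nu\le\E\int\max_I\xi_Ia_I^tk_I^T\,d\nu\le\Lambda_j^t\,\E\Big(\sum_I\xi_Ia_I^p\Big)^{t/p}\le\Lambda_j^t\,i^{-t/p}.
$$
Since $\sum_ic_i^s\le\sum_{m=0}^j2^mc_{2^m}^s$ and $T<1$, it follows that
$$
\int\Big(\sum_Ia_I^sk_I\Big)^Td\nu\le\sum_{m=0}^j2^{mT}\int c_{2^m}^t\,d\nu\le2\Lambda_j^t\sum_{m\ge0}2^{-mt(\frac1p-\frac1s)}.
$$
The series converges because $p<s$.
\end{proof}

\begin{lemma}\label{lemd}
If $s<p<t$, then $\Lambda_j^s\le N_j^s\le2^T\Lambda_j^s$.
\end{lemma}

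\begin{proof}
Put $\lambda=\Lambda_j^s$ and $M=M_j$. The first inequality is the dual form of \eqref{opnorm}, applied to $h^{T-1}$. Taking all the $M$ arcs equal to $I$ in the definition of $\Lambda_j$ shows that $\|k_I\|_{L^T}\le\lambda$.

Fix $x\ge0$ with $\|x\|_{\ell^P}=1$. Put $F=\sum_Ix_Ik_I$ and $S=\sum_Ix_I\le2^{j/P'}$. Choose arcs $I_1,\dots,I_M$ independently, each being equal to $I$ with probability $x_I/S$, and set
$$
\xi_i=\frac SM\,k_{I_i},\qquad h=\xi_1+\dots+\xi_M,\qquad H=\big(\E\|h\|_{L^T}^T\big)^{1/T}<\infty .
$$
Then $\E h=F$, so $\|F\|_{L^T}\le H$. Since $\xi_i$ is independent of $h-\xi_i$, and $0\le h-\xi_i\le h$, at every $r$ we have
$$
\E h^T=\sum_i\E\big(\xi_ih^{T-1}\big)\le2^{T-1}\Big(F\,\E h^{T-1}+\sum_i\E\xi_i^T\Big).
$$
We integrate this inequality. The function $h$ is a multiple of an admissible test function, so H\"older's inequality gives
$$
\int Fh^{T-1}d\nu=\sum_Ix_I\int h^{T-1}k_I\,d\nu\le\lambda\|h\|_{L^T}^{T-1}.
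$$
By the choice of $M$,
$$
\sum_i\E\|\xi_i\|_{L^T}^T\le M^{1-T}S^T\lambda^T\le\lambda^T .
$$
Hence $H^T\le2^{T-1}(\lambda H^{T-1}+\lambda^T)$, which forces $H\le2^T\lambda$. It remains to use \eqref{opnorm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Cases (b), (c) and (d) are Lemmas~\ref{lemb}, \ref{lemc} and~\ref{lemd}. In case (a) we have $(\sum_Ia_I^sk_I)^{P}\le\sum_Ia_I^pk_I^{P}$, because $P\le1$. Minkowski's inequality in $L^{t/p}$ then gives $N_j\le b_j$, so $N_j=\Lambda_j$. Proposition~\ref{reduction} completes the proof.
\end{proof}

\begin{remark}\label{greedy}
In case (c), $\Lambda_j$ can be found by the greedy procedure familiar from covering problems \cite{KMN}. Put $F_0=0$. At step $m$ choose $I_m\in\I_j$ and $y_m\in[2^{-j},1]$ maximizing
$$
y^{-1}\int(y^{t/p}k_I^T-F_{m-1})_+\,d\nu .
$$
Call the maximum $\lambda_m$, and put $F_m=\max\{F_{m-1},y_m^{t/p}k_{I_m}^T\}$. Stop as soon as $y_1+\dots+y_m\ge1$. Then
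$$
\tfrac12\int F_m\,d\nu\le\Lambda_j^t\le3\int F_m\,d\nu .
$$
The left inequality follows from \eqref{maxform}, since $\sum y_i\le2$. For the right one, note that the $\lambda_i$ do not increase, so $\int F_m\,d\nu=\sum y_i\lambda_i\ge\lambda_m$. If $\|a\|_{\ell^p}\le1$, the numbers $\max\{a_I^p,2^{-j}\}$ have sum at most $2$. Therefore the integral in \eqref{maxform} is at most $\int F_{m-1}\,d\nu+2\lambda_m$.
\end{remark}

\begin{remark}
The estimate $N_j\lesssim\Lambda_j$ fails if the order of growth of $m_j$ (for $p>\max\{s,t\}$) or of $M_j$ is lowered. To see this, note that the functions $k_I\ge0$ can be prescribed freely.

In case (b) put $\tau=t/p<1$. For $0\le i<j$, let $z_I=2^{-i}/j$ on a group of $2^i$ arcs, and let $z_I=0$ on the one remaining arc. Take disjointly supported $k_I$ with $\int k_I^T\,d\nu=z_I^{1-\tau}$. Then $\Psi(y)=\sum_Iz_I^{1-\tau}y_I^\tau$ and $N_j=1$. For $m\ge1$ the iterate $y^m$ is proportional to $\{z_I^{1-\tau^m}\}$, so it gives the $i$th group mass at most $2^{-(j-1-i)\tau^m}$. Hence $\Psi(y^m)\lesssim j^{\tau-1}\tau^{-m}$, which tends to $0$ if $m=o(\log j)$.

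In case (d), suppose that only $M=o(M_j)$ arcs are used, and put $\delta=(MM_j)^{-1/2}$. Let $\nu(R_j)=1$, and let the $k_I$ be indicators of independent sets of measure $\delta$. A constant $x$ in \eqref{opnorm} gives $N_j^s\ge\delta2^{j/P'}$. A test function $h$ is supported on a set of measure at most $M\delta$ and is independent of the unused $k_I$. So the unused arcs contribute at most $\delta2^{j/P'}(M\delta)^{1/T}$ to the quotient in (d). For the used arcs we apply duality and Rosenthal's inequality \cite{Ro},
$$
\Big\|\sum X_i\Big\|_{L^T}\lesssim\sum\|X_i\|_{L^1}+\Big(\sum\|X_i\|_{L^T}^T\Big)^{1/T},
$$
valid for independent $X_i\ge0$. Their contribution is $\lesssim\delta M^{1/P'}+\delta^{1/T}\lesssim\delta^{1/T}$. Both contributions are $o(N_j^s)$, since $M\delta\to0$ and $M_j\delta\to\infty$.
\end{remark}

\section{Proof of Theorem~\ref{main2}}\label{sec:2}

\subsection{Two matrices}
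For a finite matrix $G$ with non-negative entries, let
$$
\|G\|_{P,T}=\max\{\|Gx\|_{\ell^T}:\ x\ge0,\ \|x\|_{\ell^P}=1\}.
$$
Put $\|G\|_*=\|G\|_{P,T}$ if $P\ge1$. If $P\le1$, put $\|G\|_*=\|G^{[P]}\|_{1,T/P}^{1/P}$, where $G^{[P]}$ is the entrywise power. Both quantities depend continuously on $G$.

\begin{lemma}\label{tensor}
For every $d\in\N$, $\ \|G\|_{P,T}^d\le\|G^{\otimes d}\|_{P,T}\le\|G\|_*^d$.
\end{lemma}

\begin{proof}
Product vectors give the left inequality. Let $P\ge1$, let $H$ be another non-negative matrix, and let $x=\{x_{v,v'}\}\ge0$. For each row $u'$ of $H$, the definition of $\|G\|_{P,T}$ and Minkowski's inequality in $\ell^P$ give
$$
\sum_u\big((G\otimes H)x\big)_{u,u'}^T\le\|G\|_{P,T}^T\Big(\sum_{v'}H(u',v')\,\|x_{\cdot,v'}\|_{\ell^P}\Big)^T .
$$
Summing in $u'$, we get $\|G\otimes H\|_{P,T}\le\|G\|_{P,T}\|H\|_{P,T}$. If $P<1$, the subadditivity of $u^P$ gives $\|G^{\otimes d}\|_{P,T}^P\le\|(G^{[P]})^{\otimes d}\|_{1,T/P}$, and the case just proved applies.
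\end{proof}

Let $A_L$ be the incidence matrix of a path with $L$ edges. It sends $(x_0,\dots,x_L)$ to $\{x_{i-1}+x_i\}_{i=1}^L$. Condition (iii) of Theorem~\ref{main2} fails precisely when $T\ne1$ and $P>\min\{1,T\}$.

\begin{lemma}\label{paths}
Let $T\ne1$ and $P>\min\{1,T\}$, and let $L\ge3$ be odd. Then the matrices $B^0=A_L\oplus A_L$ and $B^1=A_{L+1}\oplus A_{L-1}$ satisfy $\|B^0\|_*<\|B^1\|_{P,T}$.
\end{lemma}

\begin{proof}
\emph{Case $T<P\le1$.} Put $\tau=T/P<1$. If $y$ is a probability vector, the $2L$ entries of $B^0y$ have sum at most $2$. By concavity, $\|B^0y\|_{\ell^\tau}^\tau\le2L^{1-\tau}$. Equality requires $y$ to vanish at the ends of both paths and all entries of $B^0y$ to equal $1/L$. Then $y$ reads $0,\frac1L,0,\frac1L,\dots$ along each path, and it cannot end in $0$ because $L$ is odd. Thus $\|B^0\|_*^T<2L^{1-\tau}$. On the other hand, let $x$ equal $L^{-1/P}$ at the $L$ odd-numbered vertices of the two paths of $B^1$, and $0$ elsewhere. Then $\|x\|_{\ell^P}=1$ and $\|B^1x\|_{\ell^T}^T=2L^{1-\tau}$.

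In the remaining cases $P>1$, and then a non-zero maximizer $x\ge0$ of $\|A_Lx\|_{\ell^T}/\|x\|_{\ell^P}$ has no zero entry, whatever $L$ is. Otherwise some zero entry would be next to a positive one. Raising it to a small $\eta$ would increase $\|A_Lx\|_{\ell^T}^T$ by at least $c\eta$, with $c>0$, and $\|x\|_{\ell^P}^P$ only by $\eta^P$.

\emph{Case $1<P\le T$.} Since $\ell^P\subset\ell^T$ contractively, $\|B^0\|_{P,T}=\|A_L\|_{P,T}$. Appending a zero to a maximizer for $A_L$ adds the positive term $x_L^T$. Hence $\|B^1\|_{P,T}\ge\|A_{L+1}\|_{P,T}>\|A_L\|_{P,T}$.

\emph{Case $P>\max\{1,T\}$.} The quantity
$$
\varphi(A)=\max_{x\ge0}\big(\|Ax\|_{\ell^T}^T-\|x\|_{\ell^P}^P\big)
$$
is additive over direct sums. By scaling, it is a strictly increasing function of $\|A\|_{P,T}$, and its maximizers also maximize the ratio above. So we must show that $\varphi(A_{L+1})+\varphi(A_{L-1})>2\varphi(A_L)$.

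Let $(x_0,\dots,x_L)$ attain $\varphi(A_L)$, and put $\tilde x_i=x_{i-1}$ for $1\le i\le L+1$. For $1\le i\le L$, let $y_i$ be the larger and $z_i$ the smaller of $x_i,\tilde x_i$, except that the choice is reversed when $T<1$ and $i$ is even. Put $y_0=x_0$ and $y_{L+1}=\tilde x_{L+1}$. Then $\|y\|_{\ell^P}^P+\|z\|_{\ell^P}^P=2\|x\|_{\ell^P}^P$. For $2\le i\le L$,
$$
(y_{i-1}+y_i)^T+(z_{i-1}+z_i)^T\ge(x_{i-1}+x_i)^T+(\tilde x_{i-1}+\tilde x_i)^T .
$$
This follows from convexity if $T>1$, when large is paired with large, and from concavity if $T<1$, when large is paired with small. Since $1$ and $L$ are odd, we also have $y_0+y_1\ge x_0+x_1$ and $y_L+y_{L+1}\ge\tilde x_L+\tilde x_{L+1}$. Adding up, $\varphi(A_{L+1})+\varphi(A_{L-1})\ge2\varphi(A_L)$.

If equality held, $y$ would attain $\varphi(A_{L+1})$. Both $x$ and $y$ would then satisfy, on their respective paths, the critical point equations
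$$
T\sum_{i':\,|i'-i|=1}(x_i+x_{i'})^{T-1}=Px_i^{P-1}.
$$
Since $y_0=x_0$ and $T\ne1$, the equations for $i=0,\dots,L-1$ give successively $y_1=x_1,\dots,y_L=x_L$. The two equations for $i=L$ then give $(y_L+y_{L+1})^{T-1}=0$, which is impossible.
\end{proof}

\subsection{Two families of measures}
Assume that (iii) fails. Fix a closed formula $\Phi$, and let $m$ be the number of times that (F3) is used in it. Choose $\ell\in\N$ so that the odd number $L=2^{\ell-1}-1$ is at least $2^m+2$. With intervals understood as sets of integers, put
\begin{align*}
V^0&=\big(\{0\}\times[0,2L]\big)\cup\big(\{1\}\times[2,2L+2]\big),\\
V^1&=\big(\{0\}\times[0,2L+2]\big)\cup\big(\{1\}\times[2,2L]\big).
\end{align*}
We call the elements of $V^e$, $e=0,1$, \emph{letters}, and their two coordinates the \emph{sheet} and the \emph{position}. The $2L$ letters of odd position index the rows of $B^e$, and the $2^\ell$ letters of even position index its columns. An entry is $1$ when the two letters are on the same sheet at consecutive positions, and $0$ otherwise.

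Let $G^e$ be obtained by adding $\varepsilon>0$ to every entry of $B^e$. All rows of $G^0$ and $G^1$ have the same sum $\rho$. By Lemma~\ref{paths}, continuity and Lemma~\ref{tensor}, we can fix $\varepsilon$ and $0<\alpha<\beta$ so that
\begin{equation}\label{gap}
\|(G^0)^{\otimes d}\|_{P,T}\le\alpha^d,\qquad\|(G^1)^{\otimes d}\|_{P,T}\ge\beta^d,\qquad d\in\N .
\end{equation}

For $c\in[2,2L]$, let $\sigma_c:V^0\to V^1$ be the bijection that changes the sheet of the letters with position at least $c$ and fixes the others. Then
\begin{equation}\label{local}
G^1(\sigma_cu,\sigma_cv)=G^0(u,v)\quad\text{if neither $u$ nor $v$ has position $c$}.
\end{equation}

We now build a family $\mu^e$ for each $e$. Identify the columns of $G^e$ with the binary strings of length $\ell$. A dyadic arc $I$ is a binary string of length $\gen I$. Cut it into consecutive blocks of length $\ell$. The complete blocks are columns $v_1(I),v_2(I),\dots$, which we call the letters of $I$.

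For $d\in\N$, divide $R_{\ell d}$ into $(2L)^d$ equal half-open intervals, labelled by the $d$-tuples of rows of $G^e$. In this way a radius $r\in R_{\ell d}$ has letters $u_1(r),\dots,u_d(r)$. Let $\mu^e_r$ have constant density on each $I\in\I_{\ell d}$, with
$$
\mu_r^e(I)=\lambda_d\prod_{i=1}^dG^e(u_i(r),v_i(I)).
$$
The numbers $\lambda_d>0$ do not depend on $e$ and will be chosen later. All other radii have no letters, and for them $\mu_r^e=0$. Let $\nu$ be Lebesgue measure.

For $r\in R_{\ell d}$ and an arc $I$ of any generation $g$,
\begin{equation}\label{mass}
\frac\varepsilon\rho\le\frac{\mu_r^e(I)}{F(d,g)\prod_iG^e(u_i(r),v_i(I))}\le1,
\end{equation}
where the product runs over the $i$ for which both letters exist. Here $F(d,g)=\lambda_d2^{\ell d-g}$ if $g\ge\ell d$, and $F(d,g)=\lambda_d\rho^{d-\lfloor g/\ell\rfloor}$ otherwise. Indeed, for $g<\ell d$ each missing block contributes the row sum $\rho$, and an incomplete block contributes a number between $\varepsilon$ and $\rho$.

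\subsection{Matched lists}
Let $\mathbf x^0$ and $\mathbf x^1$ be lists of $h\le m$ radii and arcs, with corresponding entries of the same kind. The letters of $\mathbf x^e$ are read in $V^e$. We say that the lists are \emph{matched} if they have the same shape and, for all $i\in\N$ with at most $h$ exceptions, there is a set $Z_i\subset[2,2L]$ of $2^{m-h}$ consecutive integers such that:
\begin{itemize}
\item no $i$th letter of an entry of $\mathbf x^0$ has its position in $Z_i$;
\item for $c\in Z_i$, the map $\sigma_c$ sends the $i$th letter of each entry of $\mathbf x^0$ that has one to the $i$th letter of the corresponding entry of $\mathbf x^1$.
\end{itemize}
Given the first property, the second does not depend on the choice of $c\in Z_i$. The two empty lists are matched.

\begin{lemma}\label{extend}
Let $\mathbf x^0,\mathbf x^1$ be matched lists of length $h<m$. There is a bijection $\psi$ of the set of all dyadic arcs such that $(\mathbf x^0,I)$ and $(\mathbf x^1,\psi(I))$ are matched for every $I$. There is also a measure preserving bijection $\chi$ of $[0,1)$ such that $(\mathbf x^0,r)$ and $(\mathbf x^1,\chi(r))$ are matched for every $r$.
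\end{lemma}

\begin{proof}
For a non-exceptional $i$, split $Z_i$ into its lower and upper halves $Z_i^-$ and $Z_i^+$, and put $\tau_i=\sigma_{\min Z_i^+}$. For an exceptional $i$, put $\tau_i=\sigma_2$.

Let $i$ be non-exceptional, and suppose that the two new entries have $i$th letters $v$ and $\tau_iv$. If the position of $v$ is not in $Z_i^+$, then $Z_i^+$ serves for the extended lists. Otherwise $Z_i^-$ serves, because for $c\in Z_i^-$ the maps $\sigma_c$ and $\tau_i$ agree at all positions outside $Z_i^-$. If the new entries have no $i$th letter, either half serves. So it suffices to find bijections that keep the shapes equal and transform the $i$th letter by $\tau_i$, for all non-exceptional $i$ but at most one.

For radii, let $\chi$ translate the interval labelled $(u_1,\dots,u_d)$ onto the interval labelled $(\tau_1u_1,\dots,\tau_du_d)$, and let it fix the radii without letters.

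For arcs, let $\mathcal T^e$ be the finite tree formed by $\T$ and all dyadic arcs that contain an arc of $\mathbf x^e$. Since the shapes agree, there is an isomorphism of rooted trees $\psi:\mathcal T^0\to\mathcal T^1$ sending each arc of $\mathbf x^0$ to the corresponding arc of $\mathbf x^1$. Every $I\in\mathcal T^0\setminus\{\T\}$ is an initial segment of an entry of $\mathbf x^0$, so $\psi$ transforms its non-exceptional letters by the $\tau_i$.

Next, for each $I\in\mathcal T^0$, map the children of $I$ outside $\mathcal T^0$ bijectively onto the children of $\psi(I)$ outside $\mathcal T^1$. Every arc outside $\mathcal T^0$ is uniquely a concatenation $J\eta$, where $J$ is such a child and $\eta$ is a possibly empty binary string. Put $\psi(J\eta)=\psi(J)\eta^*$. Here $\eta^*$ is obtained by applying $\tau_i$ to the $i$th block of $J\eta$ whenever that block is complete and lies within $\eta$, and by keeping the other digits of $\eta$.

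For fixed $J$ and fixed length, $\eta\mapsto\eta^*$ is a bijection. Hence $\psi$ is a bijection that preserves generations. The generations of the arcs $J\eta\wedge I$, for $I$ in $\mathbf x^0$, are determined by the parent of $J$, which lies in $\mathcal T^0$. So the extended lists have the same shape. Finally, every complete block of $J\eta$ lies within the parent of $J$, or lies within $\eta$, or contains the last digit of $J$. Only this last block can be a new exception.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(iii)$\Rightarrow$(ii). If $s=t$, then $N_j=\|\{b(I)\}_{I\in\I_j}\|_{\ell^{\tilde p}}$ by H\"older's inequality and its converse. If $p\le\min\{s,t\}$, the same identity holds, since $\tilde p=\infty$ and $N_j=b_j$. Now apply Proposition~\ref{reduction}.

(ii)$\Rightarrow$(i). The restrictions $r\in R_{\gen I}$ and $\gen I=\gen J$ are functions of the shape. So $w_j\|\{b(I)\}_{I\in\I_j}\|_{\ell^{\tilde p}}$, with $j=\gen J$, is an expression $X(J)$, where we set $X(\T)=0$. The left side of \eqref{box} equals $(\sum_J2^{-\gen J}X(J)^{\tilde q})^{1/\tilde q}$, or $\sup_JX(J)$ if $\tilde q=\infty$.

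(i)$\Rightarrow$(iii). Suppose that (iii) fails, let $\Phi$ be a closed formula, and construct $\mu^0,\mu^1$ and $\nu$ as above. A subexpression $X$ of $\Phi$ that lies under $h$ of the operations (F3) is a function of the list of the $h$ variables they bind. We claim that
\begin{equation}\label{same}
X(\mu^0,\nu;\mathbf x^0)\asymp X(\mu^1,\nu;\mathbf x^1)
\end{equation}
for all matched lists of length $h$, with constants independent of the lists. In particular, both sides are zero together and infinite together.

We argue by induction on the construction of $X$. A function of the shape takes equal values on the two lists. For $X=\mu_r(I)$, either both sides vanish or we may use \eqref{mass}. By \eqref{local}, the factors of the two products are equal at every non-exceptional index. At each of the at most $m$ exceptional indices they differ by a factor of at most $1+1/\varepsilon$. This proves \eqref{same} for (F1). Each operation in (F2) preserves comparability. For (F3) we change the variable by the map $\psi$ or $\chi$ of Lemma~\ref{extend} and apply the induction hypothesis to the extended lists. This proves \eqref{same}.

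For the empty lists we obtain that $\Phi(\mu^0,\nu)$ and $\Phi(\mu^1,\nu)$ are both finite or both infinite, whatever the $\lambda_d$ are.

It remains to choose $\lambda_d$. For the pair $(\mu^e,\nu)$ we have $N_j=0$ unless $j=\ell d$, and by \eqref{opnorm},
$$
N_{\ell d}^s=\lambda_d\big(2^{-\ell d}(2L)^{-d}\big)^{1/T}\,\|(G^e)^{\otimes d}\|_{P,T}.
$$
Take $\lambda_d$ so that
$$
(w_{\ell d}N_{\ell d})^s=(\alpha\beta)^{-d/2}\,\|(G^e)^{\otimes d}\|_{P,T},\qquad e=0,1.
$$
By \eqref{gap}, the right side is at most $(\alpha/\beta)^{d/2}$ for $e=0$ and at least $(\beta/\alpha)^{d/2}$ for $e=1$. Proposition~\ref{reduction} shows that $(\mu^0,\nu)$ is a Carleson pair and $(\mu^1,\nu)$ is not. Thus $\Phi$ does not describe the Carleson pairs. Since $\nu$ is Lebesgue measure and all the $\mu_r^e$ are absolutely continuous, the last assertion of the theorem is proved as well.
\end{proof}

\end{document}
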